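\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Mixing at finite palinstrophy:\\
time-periodic exponential mixers in the critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about stirring is how regular a time-periodic incompressible flow in two dimensions can be if it mixes all regular data exponentially fast. The known examples have infinite palinstrophy, that is, their velocity is not in $H^2$. We construct such flows with bounded palinstrophy on the torus, in every bounded smooth planar domain, and on every compact connected orientable surface. The velocity is smooth outside finitely many points, and it is bounded in time in all the critical spaces $W^{1+2/p,p}$, $1<p<\infty$. Its period map is a pseudo-Anosov map in suitable coordinates. The singular points of this map are handled by squeezing the fluid, applying a weak perturbation, and undoing the squeeze. We also show that the Sobolev exponent is optimal for mixers of this topological type.
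\end{abstract}

\section{Introduction}

An \emph{exponential mixer} is an incompressible flow under which every sufficiently regular passive scalar converges weakly to its mean at an exponential rate. The effort spent on stirring is usually measured by a Sobolev norm of the velocity~$u$. The customary choices are the energy $\|u\|_{L^2}^2$, the enstrophy $\|\nabla u\|_{L^2}^2$, and the palinstrophy $\|\nabla\operatorname{curl}u\|_{L^2}^2$~\cite{LTD,LLNMD}. Under a bound on the enstrophy, no rate faster than exponential is possible~\cite{CDL,IKX,Se}.

If the time dependence is unrestricted, this rate is attained by very regular fields. There are constructions adapted to a single datum~\cite{ACM,YZ}, and random flows which mix all data~\cite{BBPS,BCG}. Much less is known in two dimensions if one protocol is to be repeated periodically. Elgindi and Zlato\v{s}~\cite{EZ} found time-periodic exponential mixers in a range of spaces $W^{s,p}$ with $s<(1+\sqrt5)/2$. Alternating piecewise linear shears were treated by Myers Hill, Sturman and Wilson~\cite{MSW} and by Elgindi, Liss and Mattingly~\cite{ELM}. These shears are Lipschitz, but lie in $W^{s,p}$ only for $s<1+1/p$. Whether a smooth example exists is a well-known open problem. To our knowledge, the problem has been open already for fields of finite palinstrophy.

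Pseudo-Anosov maps~\cite{Th} are natural candidates, and they have long been used to design stirring devices~\cite{BAS}. They mix exponentially, but they have conical singularities. Katok~\cite{Ka} and Gerber and Katok~\cite{GK} smooth the singularities by slowing the dynamics down near them. Fluid then lingers at these points, and exponential mixing is lost; see~\cite{PSS,Ve} for polynomial rates in such models.

We keep the pseudo-Anosov dynamics unchanged, and alter only the coordinates and the isotopy by which the map is reached. The resulting time-periodic flow (i) mixes all data of positive Sobolev regularity exponentially, and (ii) is bounded in $W^{1+2/p,p}$ for every $1<p<\infty$. The case $p=2$ settles the problem for finite palinstrophy. We do not obtain a $C^\infty$ example. The main observation is that near a point one can produce an unbounded linear distortion at bounded cost in the critical norms, and that a sharp kink becomes a weak, smooth perturbation when it is seen through this distortion. Logarithmic cutoffs and conjugation by squeezing are familiar from work on Sobolev metrics on diffeomorphism groups, for instance that of Jerrard and Maor~\cite{JM}, where they serve at lower orders of differentiability.

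Section~\ref{sec:frame} fixes the notion of mixing and recalls what we need about pseudo-Anosov maps. Section~\ref{sec:main} develops the local construction and leads to the main result, Theorem~\ref{thm:main}. In section~\ref{sec:sharp} we show that mixers of this type cannot be more regular, and section~\ref{sec:ex} gives two examples. The proofs are collected in the appendix.

Surfaces and cones are written in double-stroke letters. For $z=(x,y)\in\R^2\setminus\{0\}$ we put $\sigma(z)=\log(1/|z|)$. A Hamiltonian $H$ generates the field $\nabla^\perp H=(\partial_yH,-\partial_xH)$. We write $y_+=\max(y,0)$, and $a\asymp b$ if $a/b$ lies between two positive constants. For non-integer $s$, the space $W^{s,p}$ is the Sobolev--Slobodeckij space.

\section{The setting for periodic mixing}\label{sec:frame}

Let $\M$ be a smooth compact connected orientable Riemannian surface, possibly with boundary. Let $u$ be a divergence-free field on $\M$ which is tangent to the boundary, has period one in time, and is bounded in time in $H^2$. Such a field is log-Lipschitz. It therefore has a unique flow $X_t$ of area-preserving homeomorphisms, and these are uniformly H\"older continuous for $0\le t\le1$. The transport equation
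\[
\partial_t\theta+u\cdot\nabla\theta=0,\qquad\theta(0)=\theta_0,
\]
is solved by $\theta(t)=\theta_0\circ X_t^{-1}$. We call $u$ an \emph{exponential mixer} if for every $r>0$ there are $C,\gamma>0$ such that
\begin{equation}\label{eq:mix}
\Big|\int_\M\theta(t)\,\psi\Big|\le Ce^{-\gamma t}\,\|\theta_0\|_{H^r}\|\psi\|_{H^r}
\end{equation}
for all $t\ge0$, all $\psi\in H^r$, and all $\theta_0\in H^r$ of mean zero. For $r=1$ this is exponential decay of the usual mix-norm.

A \emph{square-tiled surface} $\Sf$ is a closed connected surface obtained by gluing finitely many unit squares along their sides by maps $z\mapsto\pm z+c$. It is flat except at the vertices, where the cone angle is $q\pi$ for an integer $q\ge1$. We call a homeomorphism $F$ of $\Sf$ \emph{integral pseudo-Anosov} if it fixes every vertex and is locally affine elsewhere, with derivative $\pm A$ for a hyperbolic matrix $A\in\SL_2(\Z)$.

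Three points about these maps will matter below.

(a). They mix exponentially. With respect to normalized area, there are $C,\gamma_0>0$ such that
\begin{equation}\label{eq:pA}
\Big|\int\varphi\cdot\psi\circ F^n-\int\varphi\int\psi\Big|\le Ce^{-\gamma_0n}\|\varphi\|_{\mathrm{Lip}(\Sf)}\|\psi\|_{\mathrm{Lip}(\Sf)},
\end{equation}
where the Lipschitz norm includes the supremum. This is classical. After passing to the orientation double cover if there are odd cone angles, $F$ is an Anosov map or a pseudo-Anosov map in the usual sense. It has a Markov partition for which area is a mixing Markov measure~\cite[Expos\'e~10]{FLP}. The two-sided cylinder sets have exponentially small diameter, and~\eqref{eq:pA} follows.

(b). The period map of a flow is isotopic to the identity. This is possible for $F$ only if some vertices have angle $\pi$, since otherwise $F$ is Anosov or pseudo-Anosov in the usual sense~\cite{Th}. Such vertices are called \emph{one-pronged}.

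(c). The obvious chart at a one-pronged vertex doubles the polar angle. In it, the hyperbolic flow with Hamiltonian $xy$ becomes the flow with Hamiltonian $|z|y$. The velocity is homogeneous of degree one and not linear, so it lies in $W^{s,p}_{\mathrm{loc}}$ exactly for $s<1+2/p$. At the critical exponent every dyadic annulus contributes the same amount to the norm. In particular, the palinstrophy is infinite. This divergence is what we have to remove.

\section{Stirring near a cone point}\label{sec:main}

\subsection{Rounded shears}

Call a divergence-free field $u$ on $[0,1]\times\R^2$ \emph{admissible} if it has compact support, vanishes at $z=0$, is smooth for $z\ne0$, and satisfies
\begin{equation}\label{eq:crit}
\sup_t\|u(t)\|_{W^{1+2/p,p}}<\infty\qquad\text{for every }1<p<\infty.
\end{equation}
A germ of homeomorphism at the origin is \emph{realizable} if, for every $\rho>0$, it is the germ of the time-one map of an admissible field supported in $\{|z|<\rho\}$.

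Admissible fields can be reversed in time, and they can be concatenated after a change of time that is flat at both ends. Hence the realizable germs form a group. Cutting off quadratic Hamiltonians shows that this group contains $\SL_2(\R)$. We verify~\eqref{eq:crit} by the following standard estimate.

\begin{lemma}\label{lem:atoms}
For $j\ge1$, let $v_j$ be smooth and supported in $\{|z|\le e^{1-j}\}$, with $|\nabla^kv_j|\le\eps_je^{j(k-1)}$ for $0\le k\le3$. Then, for $1<p<\infty$,
\[
\Big\|\sum_jv_j\Big\|_{W^{1+2/p,p}}\le C_p\Big(\sum_j\eps_j^p\Big)^{1/p}.
\]
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:atoms}.
\end{proof}

The velocity gradient at the origin can be as large as $\sum\eps_j$, whereas the cost is only an $\ell^p$ norm. A linear distortion is therefore cheap if it is switched on over many scales. The next lemma accumulates infinitely many such distortions. Let $D=\operatorname{diag}(2,\frac12)$.

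\begin{lemma}\label{lem:squeeze}
For every $\rho>0$ there are an integer $n_0\ge1$ and an admissible field supported in $\{|z|<\rho\}$ whose time-one map $Z$ has the following form. For $n\ge n_0$,
\begin{equation}\label{eq:Z}
Z=D^{\,n-n_0}\circ Z_n\qquad\text{on }\{4^n\le\sigma\le4^{n+1}\}.
\end{equation}
On this shell the map $Z_n$ satisfies
\begin{equation}\label{eq:Zn}
\sigma(Z_n(z))\ge4^n,\qquad|Z_n(z)|\asymp|z|,\qquad|\nabla^kZ_n(z)|\le C_k|z|^{1-k}\quad(k\ge1),
\end{equation}
with constants independent of $n$.
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:squeeze}.
\end{proof}

Thus $Z$ compresses a fixed sector around the $x$-axis into a horn of angular width about $1/\sigma$. We now round off a kink inside such a horn. Consider the linear shear and the half-plane shear,
\[
L^\tau(x,y)=(x+\tau y,\,y),\qquad P^\tau(x,y)=(x+\tau y_+,\,y).
\]
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(\tau)+\chi(-\tau)=1$. Near the origin, put
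\begin{equation}\label{eq:H}
b(x)=\frac{|x|}{\log(1/|x|)},\qquad H(x,y)=\frac{y^2}{2}\,\chi\Big(\frac{y}{b(x)}\Big),
\end{equation}
with $H(0,y)=y_+^2/2$. This function is smooth for $z\neq0$, and it equals $y_+^2/2$ outside the horn $\{|y|\le b(x)\}$. Its second derivatives are bounded, because $b'$ and $bb''$ are. Its flow $Q^\tau$ therefore consists of bi-Lipschitz area-preserving germs, which are smooth for $z\ne0$. We write $L,P,Q$ for the maps at $\tau=1$.

We say that a statement about a germ holds \emph{near} a ray if it holds in some sector around the ray, within a small disc. It holds \emph{away from} finitely many rays if it holds outside any given sectors around them, within a disc that may depend on the sectors. For example, $Q^\tau=P^\tau$ away from the $x$-axis. Consequently, $Q^\tau$ and $P^\tau$ map a narrow sector around either half-axis onto the same sector, as germs.

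Let $\mathcal R$ be the group of germs generated by $L$ and $Q$. Away from the $x$-axis, each $R\in\mathcal R$ equals $L^\alpha$ in the upper half-plane and $L^\beta$ in the lower one. We call the integers $(\alpha,\beta)$ the \emph{slopes} of $R$.

\begin{lemma}\label{lem:shear}
Let $R\in\mathcal R$ have slopes $(\alpha,\beta)$. Let $\widehat R$ be the germ which equals $R$ away from the negative $x$-axis, and equals
\[
z\mapsto-L^\alpha Q^{\beta-\alpha}(-z)
\]
near the negative $x$-axis. Then $\widehat R$ is realizable.
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:shear}. The point is that $H\circ Z$ has size $|z|^2/\sigma$, with matching bounds on all derivatives. Lemma~\ref{lem:atoms} applies to it with $\eps_j=C/j$.
\end{proof}

\subsection{Charts at cone points}

Let $\V_q$ be the cone of angle $q\pi$, made of $q$ half-planes glued cyclically, so that $\V_2=\R^2$. A sector of $\V_q$ of angle less than $\pi$ is identified with a planar sector, uniquely up to sign. An \emph{integral chart} is such an identification followed by an element of $\SL_2(\Z)$. A ray is \emph{rational} if some integral chart takes it to the positive $x$-axis. A homeomorphism between cones is \emph{piecewise integral} if finitely many rational rays cut its domain into sectors on which it is given, in integral charts, by elements of $\SL_2(\Z)$.

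We call a germ of homeomorphism $G$ between two cones, at their apexes, \emph{tame} if there are finitely many rational rays with the following properties:
\begin{enumerate}
\item[(T1)] Away from these rays, $G$ equals a piecewise integral homeomorphism $\overline G$ which is linear between them.
\item[(T2)] Near each of these rays, $G$ is given by an element of $\mathcal R$, in integral charts which take the ray and its image under $\overline G$ to the positive $x$-axis.
\end{enumerate}
The elements of $\SL_2(\Z)$ that preserve the positive $x$-axis are the integer powers of $L$. So (T2) does not depend on the charts, and it holds automatically at all other rational rays. It follows that compositions and inverses of tame germs are tame, and that $G\mapsto\overline G$ respects composition. Tame germs are area-preserving and bi-Lipschitz, and they are diffeomorphisms off the apex.

The piecewise integral homeomorphisms of the plane form a copy of Thompson's group $T$. The following description of its generators is known from the work of Usnich~\cite{Us}; we include a short proof.

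\begin{lemma}\label{lem:gen}
The group of piecewise integral homeomorphisms of $\R^2$ is generated by $\SL_2(\Z)$ and $P$.
\end{lemma}

\begin{proposition}\label{prop:tame}
\leavevmode
\begin{enumerate}
\item[(i)] For every $q\ge1$ there is a tame germ $h_q:\V_q\to\R^2$.
\item[(ii)] Every tame germ $\R^2\to\R^2$ is realizable.
\end{enumerate}
In particular, if a homeomorphism $B$ of $\V_q$ is locally given by elements of $\SL_2(\Z)$ off the apex, then $h_q\circ B\circ h_q^{-1}$ is realizable.
\end{proposition}
\begin{proof}
The lemma and the proposition are proved in Appendices~\ref{app:gen} and~\ref{app:tame}.
\end{proof}

\subsection{Periodic exponential mixers}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\M$ be a smooth compact connected orientable Riemannian surface, with or without boundary. There is a divergence-free field $u$ on $\M$, tangent to the boundary and of period one in time, such that:
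\begin{enumerate}
\item[(i)] $\sup_t\|u(t)\|_{W^{1+2/p,p}}<\infty$ for every $1<p<\infty$; in particular $\sup_t\|u(t)\|_{H^2}<\infty$.
\item[(ii)] $u$ is smooth in space and time outside a finite set of interior points of $\M$.
\item[(iii)] $u$ is an exponential mixer in the sense of~\eqref{eq:mix}.
\end{enumerate}
\end{theorem}
\begin{proof}
The details are in Appendix~\ref{app:main}, and we give the outline here. Thurston's construction provides an integral pseudo-Anosov map which is isotopic to the identity. We open some of its vertices into boundary circles, and use the germs $h_q$ as smooth charts at the others. By Proposition~\ref{prop:tame}, admissible fields reproduce the map near all the singular points. They are run during the first half of the period. What remains is a smooth area-preserving diffeomorphism, which is produced during the second half.
\end{proof}

We add three comments.
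\begin{enumerate}
\item[(a)] By density, the flow mixes every datum in $L^2$. By slowing it down, the bound on the palinstrophy can be made as small as we like.
\item[(b)] The field is not uniformly Lipschitz, because the squeeze in Lemma~\ref{lem:squeeze} is unbounded. Each squeeze is undone within the period, and the period map is bi-Lipschitz.
\item[(c)] The period map is measurably isomorphic to a pseudo-Anosov map, so it is Bernoulli. If $\M$ is closed, the isomorphism is a bi-Lipschitz homeomorphism.
\end{enumerate}

\section{Can the exponent be raised?}\label{sec:sharp}

For $s>1+2/p$, fields in $W^{s,p}$ have a continuous gradient, and no unbounded squeeze is available. The next statement shows that the obstruction lies in the topology of the period map, and not only in our way of generating it. It is a form of the familiar principle that neutral periodic points slow down mixing.

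\begin{proposition}\label{prop:sharp}
Let $u$ be a divergence-free field of period one on $\M$, tangent to the boundary and bounded in time in $W^{s,p}$, where $s>1+2/p$. If~\eqref{eq:mix} holds for $r=1$, then every interior periodic point of the period map is hyperbolic. In particular, the period map is not locally conjugate, at any interior fixed point, to a pseudo-Anosov map at a one-pronged vertex.
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app:sharp}.
\end{proof}

By section~\ref{sec:frame}~(b), one-pronged vertices cannot be avoided. So on a closed surface, $1+2/p$ is exactly the largest Sobolev exponent of an exponential mixer whose period map is conjugate to a pseudo-Anosov map. The proposition does not exclude smoother mixers of a different topological type.

\section{Examples}\label{sec:ex}

\subsection{The one-pronged cone}

For $\V_1=\R^2/\pm$, the decomposition in Lemma~\ref{lem:gen} can be written down. Let $\overline h_1$ send $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$ to $(1,0)$, $(-1,1)$, $(0,-1)$, $(1,0)$, and be linear on the three sectors between these vectors. Put
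\[
E=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad E'=\begin{pmatrix}-1&-1\\1&0\end{pmatrix}.
\]
The matrices $E$ and $L$ generate $\SL_2(\Z)$. Checking on the edges of the sectors of linearity gives
\[
\overline h_1E\,\overline h_1^{\,-1}=E',\qquad
\overline h_1L\,\overline h_1^{\,-1}=E'^{\,2}\circ L\circ P^{-2}\circ(-E'^{\,-1}).
\]
Up to linear maps, each shear of the cone is a single half-plane shear of the plane.

\subsection{The disc}

The quotient $(\R^2/\Z^2)/\pm$ is a sphere with four one-pronged vertices. All four are fixed by the map induced by $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$. Opening one of them into a boundary circle gives a disc, on which every orientation-preserving homeomorphism is isotopic to the identity. Steps 2--4 of Appendix~\ref{app:main} then yield a time-periodic exponential mixer of bounded palinstrophy which is smooth on the closed disc except at three interior points.

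\section{Conclusion}

Theorem~\ref{thm:main} shows that a single protocol of finite palinstrophy, repeated periodically, mixes all regular data exponentially in every bounded smooth planar domain and on every closed orientable surface. The construction reaches the whole critical line $s=1+2/p$, $1<p<\infty$, and by Proposition~\ref{prop:sharp} this line is the limit for pseudo-Anosov dynamics.

Two questions remain. The first is whether a $C^\infty$ time-periodic exponential mixer exists on the two-torus; all periodic points of its period map would have to be hyperbolic. The second is whether the present flows dissipate a scalar of small diffusivity $\kappa$ in a time of order $\log(1/\kappa)$.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:atoms}}\label{app:atoms}

Put $s=1+2/p\in(1,3)$. This is an integer only for $p=2$, so in every case $W^{s,p}$ is the Besov space $B^s_{p,p}$. An equivalent norm is~\cite[Section~2.5.12]{Tr}
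\[
\|v\|_{L^p}+\Big(\sum_{i\ge0}\big(e^{is}\omega(v,e^{-i})\big)^p\Big)^{1/p},\qquad
\omega(v,\delta)=\sup_{|w|\le\delta}\|\Delta_w^3v\|_{L^p},
\]
where $\Delta_w^3$ is the third difference with step $w$. The hypotheses give
\[
\|v_j\|_{L^p}\le C\eps_je^{-js},\qquad\|\nabla^3v_j\|_{L^p}\le C\eps_je^{-js}e^{3j}.
\]
Therefore
\[
e^{is}\omega(v_j,e^{-i})\le C\eps_j\min\big(e^{s(i-j)},\,e^{-(3-s)(i-j)}\big).
\]
The minimum is summable over $i-j\in\Z$, so Young's inequality for sequences bounds the second part of the norm. H\"older's inequality bounds the first part.\qed

\subsection{Proof of Lemma~\ref{lem:squeeze}}\label{app:squeeze}

Fix a smooth function $\eta:\R^2\to[0,1]$ with $\eta=1$ for $|z|\le1$ and $\eta=0$ for $|z|\ge e$. Put $\eta_j(z)=\eta(e^jz)$, so that $\eta_j=1$ for $\sigma\ge j$ and $\eta_j=0$ for $\sigma\le j-1$. For $n\ge1$ define
\[
K_n=\frac{\log2}{4^n}\;xy\sum_{2\cdot4^n<j\le3\cdot4^n}\eta_j,
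\]
and let $Z_n$ be the time-one map of $\nabla^\perp K_n$. Lemma~\ref{lem:atoms}, with $4^n$ terms of size $\eps_j=C4^{-n}$, gives
\begin{equation}\label{eq:Kn}
\|\nabla^\perp K_n\|_{W^{1+2/p,p}}\le C_p\,4^{-n(1-1/p)}.
\end{equation}

The Hamiltonian $K_n$ vanishes for $\sigma\le2\cdot4^n$ and equals $(\log2)xy$ for $\sigma\ge3\cdot4^n$. The flow of $(\log 2)xy$ changes $\sigma$ by at most $\log2<1$ in unit time. Hence
\begin{equation}\label{eq:regimes}
Z_n=\mathrm{id}\ \text{ on }\{\sigma\le2\cdot4^n\},\qquad Z_n=D\ \text{ on }\{\sigma\ge3\cdot4^n+1\}.
\end{equation}
In particular, $Z_n$ preserves $\{\sigma\ge4^n\}$. Moreover, $|\nabla^kK_n|\le C_k|z|^{2-k}$ uniformly in $n$. So $|z|$ changes by a bounded factor along trajectories of unit duration. After rescaling such a trajectory to unit size, the field is bounded in every $C^k$ on a fixed annulus containing it. This proves~\eqref{eq:Zn}.

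Choose $n_0$ with $\exp(-2\cdot4^{n_0})<\rho$. For $n\ge n_0$, let $a_n$ be a smooth function supported in $(\frac1{n+1},\frac1n)$, with integral one and $0\le a_n\le Cn^2$. Put
\[
u(t)=\sum_{n\ge n_0}a_n(t)\,\nabla^\perp K_n.
\]
At each time at most one term is nonzero, and the sum is locally finite for $z\ne0$. By~\eqref{eq:Kn}, the field is admissible. The terms with larger $n$ act first, so its time-one map is
\[
Z=Z_{n_0}\circ Z_{n_0+1}\circ Z_{n_0+2}\circ\cdots.
\]

Let $4^n\le\sigma(z)\le4^{n+1}$. By~\eqref{eq:regimes}, the maps $Z_l$ with $l>n$ fix $z$, and $Z_n$ takes it into $\{\sigma\ge4^n\}$. For each $l$, the map $Z_l$ equals $D$ on $\{\sigma\ge4^{l+1}\}$ and takes this set into $\{\sigma\ge4^l\}$. Applying this for $l=n-1,\dots,n_0$ gives~\eqref{eq:Z}.\qed

\subsection{Proof of Lemma~\ref{lem:shear}}\label{app:shear}

\emph{Step 1: a Hamiltonian for $\widehat R$.} For $a\in\R$, let $H_a$ be the germ that equals $H$ away from the negative $x$-axis, and equals
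\[
H(x-ay,y)=\frac{y^2}2\,\chi\Big(\frac y{b(x-ay)}\Big)
\]
near it. Both expressions equal $y_+^2/2$ away from the $x$-axis. So $H_a$ is smooth for $z\ne0$ and has bounded second derivatives. For $a$ in a bounded set, it is defined on a common disc and depends smoothly on $a$.

Write $R$ as a word in $L^{\pm1}$ and $Q^{\pm1}$, and run the corresponding flows one after another with a smooth time parametrization. This gives a path $R_t$, $0\le t\le1$, from the identity to $R$. Its slopes $(\alpha(t),\beta(t))$ are now real numbers, and its Hamiltonian is
\[
\dot\beta\,\frac{y^2}2+(\dot\alpha-\dot\beta)\,H.
\]
The path $z\mapsto-L^{\alpha(t)}Q^{\beta(t)-\alpha(t)}(-z)$ agrees with $R_t$ away from the $x$-axis. Its Hamiltonian is
\[
\dot\alpha\,\frac{y^2}2+(\dot\beta-\dot\alpha)\,H(-L^{-\alpha}z)
=\dot\beta\,\frac{y^2}2+(\dot\alpha-\dot\beta)\,H(x-\alpha y,y).
\]
Here we used $H(z)+H(-z)=y^2/2$, which follows from the symmetry of $\chi$. Thus $\widehat R$ is the time-one map of the Lipschitz field with Hamiltonian
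\[
\mathcal H_t=\dot\beta(t)\,\frac{y^2}2+\big(\dot\alpha(t)-\dot\beta(t)\big)H_{\alpha(t)}.
\]

\emph{Step 2: the squeezed Hamiltonian is small.} Fix $\rho>0$, and take $Z$ and $n_0$ from Lemma~\ref{lem:squeeze}. Constants may now depend on $n_0$ and $R$. We claim that, for small $z$ and uniformly in $t$,
\begin{equation}\label{eq:small}
|\nabla^k(\mathcal H_t\circ Z)(z)|\le C_k\,\frac{|z|^{2-k}}{\sigma(z)}\qquad(k\ge0).
\end{equation}
Let $n$ be large and $m=n-n_0$. On the $n$-th shell we have $4^{-m}\asymp1/\sigma$. Composition with $D^m$ multiplies $y^2$ by $4^{-m}$. By~\eqref{eq:Z}, \eqref{eq:Zn} and the chain rule, it therefore suffices to show that
\begin{equation}\label{eq:HD}
|\nabla^k(H_a\circ D^m)(z)|\le C_k4^{-m}|z|^{2-k}\qquad\text{for }4^n\le\sigma(z)\le5\cdot4^n,
\end{equation}
uniformly for bounded $a$.

If $H_a$ equals $0$ or $y^2/2$ in a neighborhood of $D^mz$, then~\eqref{eq:HD} is clear. Otherwise we have, in a neighborhood of $z$ and with $a'\in\{0,a\}$,
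\[
H_a\circ D^m=4^{-m}\frac{y^2}2\,\chi(\Theta),\qquad\Theta=\frac y{|\xi|}\,\lambda(\xi),
\]
where
\[
\xi=x-4^{-m}a'y,\qquad\lambda(\xi)=4^{-m}\log\frac1{2^m|\xi|},
\]
and $|\Theta(z)|\le1$. For large $n$ we have $|\xi|\le2|z|$, and hence $\lambda(\xi)\ge4^{-m}(4^n-m-1)\ge1$. So $|\Theta|\le1$ forces $|y|\le|\xi|$, and therefore $|\xi|\asymp|z|$. It follows that $\lambda(\xi)\le C$. Also $|\lambda^{(k)}(\xi)|\le C_k|\xi|^{-k}$ for $k\ge1$. Consequently $|\nabla^k\Theta|\le C_k|z|^{-k}$. This proves~\eqref{eq:HD}, and with it~\eqref{eq:small}.

\emph{Step 3: conclusion.} With the cutoffs $\eta_j$ from Appendix~\ref{app:squeeze} and a large $j_0$, put
\[
v(t)=\nabla^\perp\big(\eta_{j_0}\,\mathcal H_t\circ Z\big)=\sum_{j\ge j_0}\nabla^\perp\big((\eta_j-\eta_{j+1})\,\mathcal H_t\circ Z\big).
\]
The $j$-th term is supported in $\{j-1\le\sigma\le j+1\}$. By~\eqref{eq:small}, it satisfies the hypothesis of Lemma~\ref{lem:atoms} with $\eps_j=C/j$. This sequence is in $\ell^p$ for all $p>1$. So $v$ is admissible, and it is supported in $\{|z|<\rho\}$.

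Let $Y$ be the time-one map of $v$. Since $Z$ is a symplectic diffeomorphism off the origin, it conjugates the flow of $\mathcal H_t\circ Z$ to that of $\mathcal H_t$. Hence $\widehat R=Z\circ Y\circ Z^{-1}$ as germs. All three factors are time-one maps of admissible fields supported in $\{|z|<\rho\}$.\qed

\subsection{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

Let $\Gamma$ be the group generated by $\SL_2(\Z)$ and $P$. A \emph{fan} is a sequence $(w_i)_{i\in\Z/n\Z}$ in $\Z^2$ which winds once around the origin and satisfies $\det(w_i,w_{i+1})=1$ for all $i$. Two fans of the same length determine a map $w_i\mapsto w_i'$ that is linear on each sector. Every sector with rational edges can be subdivided into unimodular ones, so every piecewise integral homeomorphism of the plane arises in this way. Call two fans \emph{equivalent} if their map lies in $\Gamma$. We show by induction on $n\ge3$ that all fans of length $n$ are equivalent.

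Using $\SL_2(\Z)$, we may assume $w_0=(1,0)$ and $w_1=(0,1)$. If $n=3$, then $w_2=(-1,-1)$. If $n=4$, then $w_2=(-1,a)$ and $w_3=(a',-1)$, and $\det(w_2,w_3)=1$ gives $aa'=0$. An integer shear of the lower or of the left half-plane takes this fan to the one with $a=a'=0$. These shears are conjugate in $\Gamma$ to powers of $P$.

Let $n\ge5$. Call a fan \emph{reducible at $i$} if $w_i=w_{i-1}+w_{i+1}$. It is a classical fact that every fan of length at least five is reducible at some index~\cite[Section~2.5]{Fu}. Deleting $w_i$ from two fans which are both reducible at $i$ gives two shorter fans with the same map. So any two fans reducible at $i$ are equivalent, and they lie in one class $\mathcal C_i$.

If $i$ and $j$ are distinct and not adjacent, some fan is reducible at both: insert two sums into a fan of length $n-2$. Hence $\mathcal C_i=\mathcal C_j$. As $n\ge5$, this gives $\mathcal C_i=\mathcal C_{i+3}=\mathcal C_{i+1}$, so all the classes coincide.\qed

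\subsection{Proof of Proposition~\ref{prop:tame}}\label{app:tame}

(i) Cut each half-plane of $\V_q$ into three unimodular sectors by the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$. Map these $3q$ sectors linearly, and in cyclic order, onto the sectors of a fan of length $3q$. This defines a piecewise integral homeomorphism $\overline h_q:\V_q\to\R^2$.

Near each cutting ray, in charts as in (T2), the map $\overline h_q$ has the form $L^\beta P^{\alpha-\beta}$ with integers $\alpha,\beta$. Replace it there by $L^\beta Q^{\alpha-\beta}$. The two maps agree away from the ray, and they have the same image on a narrow sector around it. So the result $h_q$ is a germ of homeomorphism, and it is tame.

(ii) Lemma~\ref{lem:shear} with $R=Q$ gives a realizable germ $\widehat Q$. It is tame, because near the negative $x$-axis it is given by $LQ^{-1}$ in the chart $z\mapsto-z$. Its piecewise integral part is $P$.

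Let $G$ be a tame germ of the plane. By Lemma~\ref{lem:gen}, some word in $\widehat Q^{\pm1}$ and elements of $\SL_2(\Z)$ has the same piecewise integral part as $G$. This word is tame and realizable. Composing with its inverse, we may assume that $\overline G=\mathrm{id}$.

Now $G$ is the identity away from finitely many rational rays. For the $i$-th of them, choose $M_i\in\SL_2(\Z)$ which takes it to the positive $x$-axis. Near the ray we have $G=M_i^{-1}R_iM_i$, where $R_i\in\mathcal R$ has slopes $(0,0)$. For these slopes, $\widehat R_i$ is the identity away from the positive $x$-axis. Therefore $G$ is the product of the germs $M_i^{-1}\widehat R_iM_i$, each of which is realizable by Lemma~\ref{lem:shear}.

The last assertion follows because $B$ is tame, and hence so is $h_q\circ B\circ h_q^{-1}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Step 1: a pseudo-Anosov map.} We use Thurston's construction~\cite{Th}; see also~\cite[Section~14.1]{FM}. Take a closed orientable surface of the same genus as $\M$. Triangulate it with at least as many triangles as $\M$ has boundary components.

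Place disjoint small discs around the vertices of the triangulation. Along the edges, place disjoint thin discs, each with its two ends inside the two adjacent vertex discs. The boundary circles of the two families meet transversally, and they cut the surface into open discs. The dual cell decomposition has one square for each intersection point. We declare the circles of the first family horizontal and those of the second vertical, and obtain a square-tiled surface $\Sf$. Its vertices correspond to the complementary regions of the circles.

Each triangle contains one region that lies outside all the discs. Among the vertices of $\Sf$ in these regions, we \emph{mark} one for each boundary component of $\M$.

Each horizontal circle is the core of a cylinder $(\R/\ell\Z)\times[0,1]$ with $\ell$ an integer, and these cylinders cover $\Sf$. The same holds in the vertical direction. Let $N$ be a common multiple of all the circumferences. The maps $(x,y)\mapsto(x+Ny,y)$ are the identity on the boundaries of the horizontal cylinders, so they define a homeomorphism $T_1$ of $\Sf$. Likewise, the maps $(x,y)\mapsto(x,y+Nx)$ on the vertical cylinders define $T_2$. The product $F=T_1T_2$ fixes all vertices, and its derivative is $\pm A$ with $\operatorname{tr}A=2+N^2$. So $F$ is integral pseudo-Anosov.

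\emph{Step 2: a smooth structure.} Off the vertices we use the flat charts. At an unmarked vertex of angle $q\pi$ we use the chart $h_q$ from Proposition~\ref{prop:tame}. It is smoothly compatible with the flat charts, and it takes the flat area form to $dx\wedge dy$.

Each marked vertex is replaced by a boundary circle, by the volume-preserving blow-up familiar from Katok and Lewis~\cite{KL}. If $(\varrho,\vartheta)$ are flat polar coordinates at the vertex, we use the coordinates $I=\varrho^2/2\ge0$ and $\vartheta\in\R/q\pi\Z$. The area form becomes $dI\wedge d\vartheta$. Near the vertex, $F$ is homogeneous and area-preserving, so it has the form
\[
(I,\vartheta)\mapsto\big(I/\phi'(\vartheta),\,\phi(\vartheta)\big)
\]
for a smooth circle diffeomorphism $\phi$. This is smooth up to $I=0$.

We obtain a smooth compact surface with a smooth area form, and it is diffeomorphic to $\M$. By Moser's theorem~\cite{Mo}, and Banyaga's version for manifolds with boundary~\cite{Ba}, the diffeomorphism can be chosen to preserve area up to a constant factor. We identify the two surfaces. Then $F$ becomes an area-preserving homeomorphism $f$ of $\M$, which is a diffeomorphism outside the unmarked vertices.

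The map $f$ is isotopic to the identity. To see this, let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The maps
\[
(x,y)\mapsto\big(x+N((1-\tau)y+\tau\zeta(y)),\,y\big),\qquad0\le\tau\le1,
\]
on the horizontal cylinders are linear near the vertices, so they extend to the boundary circles. They join $T_1$ to a product of powers of Dehn twists about the cores. Each core bounds a disc without marked vertices, so these twists are isotopic to the identity in $\M$. The same argument applies to $T_2$.

\emph{Step 3: the velocity field.} At each unmarked vertex, the germ of $f$ has the form $h_q\circ B\circ h_q^{-1}$, with $B$ as in Proposition~\ref{prop:tame}. So there are admissible fields, supported in disjoint small coordinate discs around these vertices, whose joint time-one map $g$ agrees with $f$ near every unmarked vertex.

The map $f_1=f\circ g^{-1}$ is the identity near these vertices. It is therefore a smooth area-preserving diffeomorphism of $\M$. It is isotopic to the identity through homeomorphisms, and on a compact surface this implies that it is smoothly isotopic to the identity~\cite[Section~1.4]{FM}.

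Moser's construction depends smoothly on the area form, and it returns the identity when the form needs no correction. Applied along the isotopy, it gives a smooth path of area-preserving diffeomorphisms from the identity to $f_1$. The velocity of this path is smooth, divergence-free, and tangent to the boundary.

Run the field for $g$ during $[0,\frac12]$ and the field for $f_1$ during $[\frac12,1]$, with changes of time that are flat at the ends, and extend periodically. The resulting field $u$ satisfies (i) and (ii), and its period map is $f_1\circ g=f$.

\emph{Step 4: mixing.} We may assume $0<r\le1$ and normalize the area. We claim that there are $C$ and $J$ with the following property. Whenever $\|\psi\|_{H^r}\le1$, $0\le\tau\le1$ and $0<\delta\le1$, there is a function $\Psi$ on $\Sf$ with
\begin{equation}\label{eq:approx}
\|\Psi-\psi\circ X_\tau\|_{L^2}\le C\delta,\qquad\|\Psi\|_{\mathrm{Lip}(\Sf)}\le C\delta^{-J}.
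\end{equation}
It is obtained in three stages, in each of which the norms are bounded by fixed powers of $1/\delta$.
\begin{enumerate}
\item Mollify $\psi$ at scale $\delta^{1/r}$. This gives a Lipschitz function on $\M$, with $L^2$ error at most $C\delta$.
\item Compose with $X_\tau$. The $L^2$ error is unchanged, and the result is H\"older continuous, uniformly in $\tau$. A second mollification, at a scale that is a suitable power of $\delta$, gives a Lipschitz function on $\M$ with additional uniform error $C\delta$.
\item Multiply by a cutoff which vanishes within flat distance $\varrho$ of the marked vertices and equals one beyond $2\varrho$. If $\varrho$ is a large enough power of $\delta$, the additional $L^2$ error is at most $C\delta$. The charts $h_q$ are Lipschitz, and the coordinates $(I,\vartheta)$ have flat gradient $O(1/\varrho)$ on the support of the cutoff. So the product satisfies the second bound in~\eqref{eq:approx}.
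\end{enumerate}

Now let $\|\theta_0\|_{H^r}\le1$ with $\int\theta_0=0$, and write $t=n+\tau$ with $n$ an integer and $0\le\tau<1$. Then $X_t=X_\tau\circ f^n$, so
\[
\int\theta(t)\,\psi=\int\theta_0\cdot(\psi\circ X_\tau)\circ f^n.
\]
Approximate both $\theta_0$ and $\psi\circ X_\tau$ as in~\eqref{eq:approx}. The approximation of $\theta_0$ has mean $O(\delta)$. By~\eqref{eq:pA},
\[
\Big|\int\theta(t)\,\psi\Big|\le C\delta+C\delta^{-2J}e^{-\gamma_0n}.
\]
The choice $\delta=e^{-\gamma_0n/(2J+1)}$ gives~\eqref{eq:mix}.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Since $W^{s,p}$ embeds in $C^1$, the period map $f$ is a $C^1$ diffeomorphism. Suppose that $z_0$ is an interior point of period $m$ which is not hyperbolic. As $f$ preserves area, both eigenvalues of $Df^m(z_0)$ lie on the unit circle.

Given $\eps>0$, choose a chart centered at $z_0$ in which $\|Df^m(z_0)\|<e^\eps$. Choose a small $\rho$ such that $\|Df^m\|\le e^\eps$ on the ball $B_\rho$. With $\rho_n=\rho e^{-\eps n}$, we then have $f^{mn}(B_{\rho_n})\subset B_\rho$.

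Let $\varphi_n\ge0$ be a fixed bump function rescaled to $B_{\rho_n}$. In two dimensions, $\|\varphi_n\|_{H^1}\le C$, while the mean $\overline\varphi_n$ is at least $c\rho_n^2$. Let $\psi$ be smooth, zero on $B_\rho$, and of integral one. For the datum $\theta_0=\varphi_n-\overline\varphi_n$ we obtain
\[
\Big|\int\theta(mn)\,\psi\Big|=\overline\varphi_n\ge c'e^{-2\eps n}.
\]
If $2\eps<\gamma m$, this contradicts~\eqref{eq:mix} for large $n$.

Finally, the local stable set of a hyperbolic saddle is an arc with the saddle in its interior. At a one-pronged vertex, the local stable set is an arc that ends at the vertex. So the two germs are not topologically conjugate.\qed

\end{document}
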